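\documentclass[a4paper,10pt]{amsart}

\usepackage[english]{babel}
\usepackage[utf8]{inputenc}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}

\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbT}{\mathbb{T}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\calL}{\mathcal{L}}
\DeclareMathOperator{\re}{Re}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remarks}[definition]{Remarks}
\newtheorem{example}[definition]{Example}

\theoremstyle{plain}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{corollary}[definition]{Corollary}

\numberwithin{equation}{section}

\begin{document}

\title[A Resolvent Estimate for Contractive Semigroups]{A Resolvent Estimate for Contractive Semigroups on Real $L^p$-Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}


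\begin{abstract}
	By a theorem of Gl\"uck, the generator $A$ of an asymptotically contractive $C_0$-semigroup on a real $L^p$-space, $1<p<\infty$, $p \neq 2$, has no non-zero spectral value on the imaginary axis if the semigroup is norm continuous at infinity. We give a short and elementary proof. It rests on one resolvent estimate, which shows that $i\beta \in \sigma(A)$ implies $3i\beta \in \sigma(A)$. The argument also covers $p=1$ and has a counterpart for single operators.
\end{abstract}

\maketitle

\section{Introduction and Preliminaries}

The rotations of the Euclidean plane form a contractive semigroup which does not converge as time tends to infinity. Gl\"uck \cite{Glueck2016} discovered that on real $L^p$-spaces with $p \neq 2$ such behaviour is ruled out by a mild regularity condition. In its most familiar form, his result reads as follows.

\begin{theorem} \label{thm_intro}
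	Let $p \in (1,\infty) \setminus \{2\}$. The generator $A$ of every contractive and eventually norm continuous $C_0$-semigroup on a real $L^p$-space satisfies $\sigma(A) \cap i\bbR \subset \{0\}$, and the semigroup is strongly convergent as $t \to \infty$.
\end{theorem}

The general version, \cite[Theorem~4.5 and Corollaries~4.6 and~4.7]{Glueck2016}, assumes only $\limsup_{t\to\infty}\|e^{tA}\| \le 1$ and norm continuity at infinity. The purpose of this note is to give a simple proof of that general version; see Theorem~\ref{thm_main} and Corollary~\ref{cor_convergence}.

The proof in \cite{Glueck2016}, which is the only one known to us, lifts the semigroup to an ultrapower and uses that this ultrapower is again an $L^p$-space. A spectral mapping theorem of Mart\'inez and Maz\'on \cite{Martinez1996} and a dyadic approximation then yield a subspace on which the lifted semigroup is periodic and strongly continuous. The mean ergodic theorem and an argument of Lyubich \cite{Lyubich1970} produce a contractive projection onto a Euclidean plane, and this contradicts Tzafriri's description of contractive projections on $L^p$ \cite{Tzafriri1969}.

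None of these tools is needed for our proof of the spectral assertion. We start from the fact that, for $p \neq 2$, the $L^p$-norm of $\cos\theta$ can be decreased by adding a small multiple of $\cos 3\theta$. Minkowski's inequality turns this into an estimate between the resolvents at $r+i\beta$ and at $r + 3i\beta$, which shows that $\sigma(A) \cap i\bbR$ is invariant under multiplication by $3$. This set is bounded if the semigroup is norm continuous at infinity, so it contains no point other than $0$.

The ingredients have precedents. The function $z^3/|z|^2$ that we use is borrowed from Perron--Frobenius theory \cite[Chapter~V]{Schaefer1974}. For real contractions on $L^1$, invariance of the unimodular spectrum under odd powers is a result from that theory \cite[Corollary~2 to Theorem~V.7.5]{Schaefer1974}, and it was used in \cite[Remark~4.8(a)]{Glueck2016} to treat contractive semigroups on $L^1$. Coupling a semigroup with the rotations of the circle is the idea behind the evolution semigroups of Latushkin and Montgomery-Smith \cite{Latushkin1995}. Finally, Lemma~\ref{lem_cosine} shows that the Fourier projection onto the frequencies $\pm 1$ is not contractive on $L^p(\bbT)$. This is a well-known instance of the theory of contractive projections \cite{Ando1966}, and similar perturbation arguments appear in \cite[Section~2]{Brevig2021}. What we add is the resolvent estimate in Proposition~\ref{prop_resolvent} and its use. \smallskip

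The note is organised as follows. Section~\ref{section_estimate} contains the estimate, and Subsection~\ref{subsection_semigroups} deduces the theorem from it. Subsection~\ref{subsection_operators}, which is not needed for the theorem, applies the method to single operators. \smallskip

We use the following notation. Throughout, $(\Omega,\Sigma,\mu)$ is an arbitrary measure space, $1 \le p < \infty$, and
\[
	X := L^p(\Omega,\Sigma,\mu;\bbR), \qquad X_\bbC := L^p(\Omega,\Sigma,\mu;\bbC).
\]
An operator on $X$ and its complex linear extension to $X_\bbC$ are denoted by the same symbol. The spectrum $\sigma(A)$ and the resolvent $R(\lambda,A) = (\lambda-A)^{-1}$ refer to the extension. We write $\omega(A)$ for the growth bound of a $C_0$-semigroup $(e^{tA})_{t \ge 0}$ and $\bbT$ for the unit circle. Results from \cite{Glueck2016} are numbered as in the arXiv version.

We need three textbook facts about a bounded $C_0$-semigroup; see \cite[Sections~II.1 and~IV.1]{Engel2000}.
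\begin{itemize}
	\item[(F1)] If $\re\lambda > 0$, then $\lambda \notin \sigma(A)$ and $R(\lambda,A)z = \int_0^\infty e^{-\lambda t}e^{tA}z \, dt$ for all $z$.
	\item[(F2)] If $\lambda \notin \sigma(A)$ and $\nu \in \sigma(A)$, then $\|R(\lambda,A)\| \ge 1/|\lambda-\nu|$.
	\item[(F3)] For every boundary point $\nu$ of $\sigma(A)$ there are unit vectors $z_n \in D(A)$ with $(A - \nu)z_n \to 0$.
\end{itemize}

\section{A resolvent estimate on $L^p$-spaces} \label{section_estimate}

\subsection{Averages over the circle}

Put $I_p := \int_0^{2\pi} |\cos\theta|^p \, d\theta$. The assumption $p \neq 2$ enters through the following calculation.

\begin{lemma} \label{lem_cosine}
	If $p \neq 2$, then there are numbers $c \in \bbR$ and $q \in (0,1)$ such that
	\[
		\int_0^{2\pi} |\cos\theta + c\cos 3\theta|^p \, d\theta = q^p I_p .
	\]
\end{lemma}

\begin{proof}
	Denote the integral by $g(c)$. Since $\cos 3\theta = (4\cos^2\theta - 3)\cos\theta$, we have
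	\[
		g(c) = \int_0^{2\pi} |\cos\theta|^p \, \big(1 + c\,(4\cos^2\theta - 3)\big)^p \, d\theta > 0 \qquad \text{for } |c| < \tfrac13 .
	\]
	Differentiating under the integral and using Wallis' recursion $I_{p+2} = \frac{p+1}{p+2}I_p$, we find
	\[
		g'(0) = p\,(4I_{p+2} - 3I_p) = p \, \frac{p-2}{p+2} \, I_p \neq 0 .
	\]
	Hence $g(c) < g(0) = I_p$ for some small $c$.
\end{proof}

From now on let $p \neq 2$ and fix such numbers $c$ and $q$. On the space of continuous $2\pi$-periodic functions $F: \bbR \to X$ we use the translation invariant norm
\[
	N(F) := \Big( \frac{1}{I_p} \int_0^{2\pi} \|F(\theta)\|^p \, d\theta \Big)^{1/p} .
\]
For $z \in X_\bbC$ let $z^{[3]} := z^3/|z|^2$, with the value $0$ wherever $z$ vanishes. Note that $\|z^{[3]}\| = \|z\|$.

\begin{lemma} \label{lem_averages}
	Let $z \in X_\bbC$.
	\begin{itemize}
		\item[(a)] For each integer $k \ge 1$, the function $F(\theta) = \re(e^{ik\theta}z)$ satisfies $N(F) = \|z\|$.
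		\item[(b)] The function $F(\theta) = \re(e^{i\theta}z + c\,e^{3i\theta}z^{[3]})$ satisfies $N(F) = q\|z\|$.
	\end{itemize}
\end{lemma}

\begin{proof}
	At a point of $\Omega$ where $z$ takes the value $\rho e^{i\varphi}$ with $\rho \ge 0$, the values of $F(\theta)$ in (a) and (b) are
	\[
		\rho \cos(k\theta + \varphi) \qquad \text{and} \qquad \rho \, \big( \cos(\theta+\varphi) + c \cos 3(\theta+\varphi) \big),
	\]
	respectively. The $p$-th powers of their moduli have the integrals $\rho^p I_p$ and $\rho^p q^p I_p$ over $\theta \in [0,2\pi]$. Now integrate over $\Omega$. Tonelli's theorem applies because the set $\{z \neq 0\}$ is $\sigma$-finite.
\end{proof}

Every $T \in \calL(X)$ commutes with taking real parts. Thus (a) gives $\|Tz\| \le \|T\|_{\calL(X)}\|z\|$ for all $z \in X_\bbC$. This is the familiar fact that $T$ has the same norm on $X$ and on $X_\bbC$, so we need not distinguish between the two norms.

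\subsection{The estimate}

The next proposition is the core of the proof. The integral in it is well-defined, since $t \mapsto \|e^{tA}\|$ is bounded and lower semicontinuous.

\begin{proposition} \label{prop_resolvent}
	Let $(e^{tA})_{t \ge 0}$ be a bounded $C_0$-semigroup on $X$. For all $r > 0$ and $\beta \in \bbR$ we have
	\begin{equation} \label{eq_resolvent}
		\|R(r+i\beta,A)\| \le q \int_0^\infty e^{-rt} \|e^{tA}\| \, dt + |c| \, \|R(r+3i\beta,A)\| .
	\end{equation}
\end{proposition}

\begin{proof}
	Let $z \in X_\bbC$ be a unit vector, put $w := c\,z^{[3]}$, and define
	\[
		F(\theta) := \re(e^{i\theta}z + e^{3i\theta}w), \qquad
		G(\theta) := \int_0^\infty e^{-rt} e^{tA} F(\theta - \beta t) \, dt .
	\]
	As $e^{tA}$ commutes with taking real parts, (F1) yields
	\[
		G(\theta) = \re\big(e^{i\theta}R(r+i\beta,A)z\big) + \re\big(e^{3i\theta}R(r+3i\beta,A)w\big) .
	\]
	By Lemma~\ref{lem_averages}(a) and the triangle inequality for $N$, it follows that
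	\[
		\|R(r+i\beta,A)z\| \le N(G) + \|R(r+3i\beta,A)w\| \le N(G) + |c|\,\|R(r+3i\beta,A)\| .
	\]
	On the other hand, every translate of $F$ has norm $q$ by Lemma~\ref{lem_averages}(b). So Minkowski's integral inequality, applied to the definition of $G$, gives
	\[
		N(G) \le q \int_0^\infty e^{-rt}\|e^{tA}\| \, dt .
	\]
	Taking the supremum over $z$ proves \eqref{eq_resolvent}.
\end{proof}

\section{The spectrum on $L^p$-spaces}

\subsection{$C_0$-semigroups} \label{subsection_semigroups}

Following \cite{Martinez1996}, we call a $C_0$-semigroup $(e^{tA})_{t \ge 0}$ \emph{norm continuous at infinity} if $\omega(A) > -\infty$ and
\[
	\lim_{t \to \infty} \limsup_{h \to 0} \big\| e^{(t+h)(A-\omega(A))} - e^{t(A - \omega(A))} \big\| = 0 .
\]
For $p>1$, part (b) of the following theorem is \cite[Theorem~4.5 and Corollary~4.6]{Glueck2016}.

\begin{theorem} \label{thm_main}
	Let $1 \le p < \infty$, $p \neq 2$, and let $(e^{tA})_{t \ge 0}$ be a $C_0$-semigroup on $X = L^p(\Omega,\Sigma,\mu;\bbR)$ such that $\limsup_{t \to \infty}\|e^{tA}\| \le 1$.
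	\begin{itemize}
		\item[(a)] If $\beta \in \bbR$ and $i\beta \in \sigma(A)$, then $3i\beta \in \sigma(A)$.
		\item[(b)] If the semigroup is norm continuous at infinity or eventually norm continuous, then $\sigma(A) \cap i\bbR \subset \{0\}$.
	\end{itemize}
\end{theorem}

Before giving the proof, we record the consequence for the long-term behaviour. As in \cite{Glueck2016}, it follows from the classical stability theory of semigroups.

\begin{corollary} \label{cor_convergence}
	If $p > 1$ in the situation of Theorem~\ref{thm_main}(b), then $\lim_{t \to \infty} e^{tA}x$ exists for every $x \in X$.
\end{corollary}

\begin{proof}
	The semigroup is bounded and $X_\bbC$ is reflexive. By the mean ergodic theorem \cite[Section~V.4]{Engel2000}, $X_\bbC$ is therefore the direct sum of the closed invariant subspaces $\ker A$ and $Y := \overline{\operatorname{ran} A}$. On $\ker A$ the semigroup acts as the identity. The generator $B$ of its restriction to $Y$ is injective, and $\sigma(B) \cap i\bbR \subset \sigma(A) \cap i\bbR \subset \{0\}$.

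	The theorem of Arendt, Batty, Lyubich and V\~u \cite{Arendt1988, Lyubich1988} states that a bounded $C_0$-semigroup on a reflexive space converges strongly to $0$ if the spectrum of its generator on $i\bbR$ is countable and contains no eigenvalue. Hence $e^{tA}y \to 0$ for all $y \in Y$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_main}]
	The assumption implies that the semigroup is bounded and that
	\begin{equation} \label{eq_abel}
		\limsup_{r \downarrow 0} \; r \int_0^\infty e^{-rt}\|e^{tA}\| \, dt \le 1 .
	\end{equation}

	(a) Suppose that $i\beta \in \sigma(A)$ but $3i\beta \notin \sigma(A)$. Then $r\|R(r+i\beta,A)\| \ge 1$ for all $r>0$ by (F2), whereas $r\|R(r+3i\beta,A)\| \to 0$ as $r \downarrow 0$. Multiply \eqref{eq_resolvent} by $r$ and let $r \downarrow 0$. In view of \eqref{eq_abel} we obtain $1 \le q$, a contradiction. \smallskip

	(b) Suppose that $i\beta \in \sigma(A)$ for a real number $\beta \neq 0$. By (F1), $i\beta$ is a boundary point of $\sigma(A)$, so (F3) provides unit vectors $z_n \in D(A)$ with $(A-i\beta)z_n \to 0$. For each $s \ge 0$ we then have
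	\[
		e^{sA}z_n - e^{i\beta s}z_n = \int_0^s e^{i\beta(s-u)}e^{uA}(A - i\beta)z_n \, du \to 0 \qquad \text{as } n \to \infty .
	\]
	In particular $\|e^{sA}\| \ge 1$ for all $s$, so $\omega(A) = 0$. Choosing $s = t + \pi/|\beta|$ and $s = t$, we also obtain
	\[
		\big\| e^{(t + \pi/|\beta|)A} - e^{tA} \big\| \ge \big| e^{i\beta(t+\pi/|\beta|)} - e^{i\beta t} \big| = 2 \qquad \text{for all } t \ge 0 .
	\]
	By (a), the same holds with $3^m\beta$ in place of $\beta$ for every $m \ge 1$. Therefore
	\[
		\limsup_{h \downarrow 0} \|e^{(t+h)A} - e^{tA}\| \ge 2 \qquad \text{for all } t \ge 0 .
	\]
	Thus the semigroup is not eventually norm continuous and, since $\omega(A) = 0$, it is not norm continuous at infinity.
\end{proof}

\begin{remarks}
	(a) It was left open in \cite[Remark~4.8(a)]{Glueck2016} whether the spectral assertion holds on $L^1$ under the assumption $\limsup_{t\to\infty}\|e^{tA}\| \le 1$. Theorem~\ref{thm_main} shows that it does. Corollary~\ref{cor_convergence}, however, fails for $p=1$, as the heat semigroup on $L^1(\bbR)$ shows.

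	(b) The proof works without change if only $\limsup_{t \to \infty}\|e^{tA}\| < 1/q$, where $1/q > 1$ depends on $p$ alone. Indeed, the left hand side of \eqref{eq_abel} is then smaller than $1/q$, which still gives a contradiction in (a).
\end{remarks}

The factor $3$ in Theorem~\ref{thm_main}(a) cannot be replaced with $2$:

\begin{example}
	Identify $L^p((0,\pi);\bbR)$ with the functions on $\bbR$ that satisfy $f(x+\pi) = -f(x)$, and let $e^{tA}f := f(\,\cdot + t)$. This is a $C_0$-semigroup of isometries with $e^{\pi A} = -1$, and $x \mapsto e^{ikx}$ is an eigenfunction of $A$ for each odd integer $k$. Hence $\sigma(A) = i(2\bbZ+1)$.
\end{example}

\subsection{Single operators} \label{subsection_operators}

Let $1<p<\infty$, $p \neq 2$, and let $T \in \calL(X)$ satisfy $\limsup_{n \to \infty} \|T^n\| \le 1$. According to \cite[Theorem~4.10]{Glueck2016}, the set $\sigma(T) \cap \bbT$ consists of roots of unity provided that it is finite. At the end of that paper it is asked whether the finiteness assumption can be weakened. Replacing $3$ with other odd numbers in our argument, we find that it suffices to assume $\bbT \not\subset \sigma(T)$.

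\begin{theorem} \label{thm_operator}
	Let $1 \le p < \infty$, $p \neq 2$, and let $T \in \calL(X)$ satisfy $\limsup_{n \to \infty}\|T^n\| \le 1$. If $\lambda \in \sigma(T) \cap \bbT$, then $\lambda^k \in \sigma(T)$ for every odd $k \ge 1$. Consequently, $\sigma(T) \cap \bbT$ is either the whole circle or a finite set of roots of unity.
\end{theorem}

\begin{proof}
	If $p$ is an even integer, we pass to the adjoint of $T$. It acts on $L^{p/(p-1)}$ and has the same spectrum, and its powers have the same norms. So we may assume that $p$ is not an even integer. \smallskip

	(a) For odd $k \ge 1$ let $a_k := \int_0^{\pi/2} \cos^{p-1}\theta \, \cos k\theta \, d\theta$. The derivative of $\cos^p\theta \, \sin((k+1)\theta)$ equals
	\[
		\tfrac12 \cos^{p-1}\theta \, \big( (k+1-p)\cos k\theta + (k+1+p)\cos((k+2)\theta) \big),
	\]
	and its integral over $[0,\pi/2]$ vanishes. Hence $(p+k+1)a_{k+2} = (p-k-1)a_k$. Since $a_1 > 0$ and $p$ is not an even integer, no $a_k$ is zero.

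	Fix an odd $k \ge 3$. The quotient $\cos k\theta/\cos\theta$ is bounded, so we can differentiate $c \mapsto \int_0^{2\pi}|\cos\theta + c\cos k\theta|^p \, d\theta$ at $0$ as in Lemma~\ref{lem_cosine}. The derivative is $4p\,a_k \neq 0$. Thus Lemmas~\ref{lem_cosine} and~\ref{lem_averages}(b) hold with $k$ in place of $3$, with $z^{[k]} := z^k/|z|^{k-1}$, and with suitable constants $c_k \in \bbR$ and $q_k \in (0,1)$. \smallskip

	(b) Let $\lambda = e^{i\beta} \in \sigma(T)$ and $r > 1$. For a unit vector $z \in X_\bbC$ put $w := c_k z^{[k]}$ and $F(\theta) := \re(e^{i\theta}z + e^{ik\theta}w)$. The Neumann series gives
	\[
		\sum_{n=0}^\infty \frac{T^n F(\theta - (n+1)\beta)}{r^{n+1}} = \re\big(e^{i\theta}R(r\lambda,T)z\big) + \re\big(e^{ik\theta}R(r\lambda^k,T)w\big) .
	\]
	Taking the norm $N$ and then the supremum over $z$, as in Proposition~\ref{prop_resolvent}, we obtain
	\[
		\frac{1}{r-1} \le \|R(r\lambda,T)\| \le q_k \sum_{n=0}^\infty \frac{\|T^n\|}{r^{n+1}} + |c_k| \, \|R(r\lambda^k,T)\| .
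	\]
	If $\lambda^k \notin \sigma(T)$, then multiplying by $r-1$ and letting $r \downarrow 1$ yields the contradiction $1 \le q_k$. \smallskip

	(c) If $\bbT \not\subset \sigma(T)$, then $\sigma(T)$ misses an open arc of $\bbT$ of some length $\varepsilon > 0$. For $\lambda \in \sigma(T) \cap \bbT$, the set $\{\lambda \cdot (\lambda^2)^j : j \ge 0\}$ misses this arc as well. So $\lambda^2$ is a root of unity of order at most $2\pi/\varepsilon$, and there are only finitely many such $\lambda$.
\end{proof}

\end{document}
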